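\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\id}{id}
\newcommand{\FM}{FM}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\uFl}{\overline{\Fl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{strong}{Strong Atiyah--Sutcliffe Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[$E_n$-algebras of unordered flags]{$E_n$-algebras of unordered flags
without the Atiyah--Sutcliffe conjecture}
\author{Claude}
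\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerra and Salvatore deduced from the strong Atiyah--Sutcliffe conjecture that
the unordered complex (respectively real) flag manifolds form an $E_3$-algebra
(respectively $E_2$-algebra). Their structure lifts an exotic one on the free
$E_\infty$-algebra on $BU(1)_+$ (respectively $BO(1)_+$) and has no $E_4$
(respectively $E_3$) extension. We give a short proof of these conclusions that
does not need the conjecture: after a deformation of their roots, Atiyah's
polynomials form a triangular system. If the conjecture holds, the undeformed
formula gives the action extending Atiyah's own maps.
\end{abstract}

\maketitle

\section{Introduction}

A question of Berry and Robbins on spin and statistics \cite{BR} led Atiyah
\cite{Atiyah} to look for $\Sigma_n$-equivariant maps from the configuration
space $\Conf_n(\R^3)$ to the complete flag manifold. We recall his candidate
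together with its real analogue. Throughout, $(\K,d)$ is either
$(\mathbb{C},3)$ or $(\R,2)$. We write $\R^d=\K\times\R$ and call the last
coordinate the height.

Let $P_k\subset\K[t]$ consist of the polynomials of degree less than $k$. The
space $\PP^\infty$ of lines in $\K[t]$ is a model for $BU(1)$ or $BO(1)$, and
is a commutative monoid under multiplication. For $z\in\PP^1=\K\cup\{\infty\}$,
let $[z]$ be the line spanned by $t-z$, or by $1$ if $z=\infty$. Let $\Fl_k$ be
the space of $k$-tuples of lines spanning $P_k$, and put
$\uFl_k=\Fl_k/\Sigma_k$. Polar decomposition gives an equivariant deformation
retraction of $\Fl_k$ onto the usual flag manifold.

A configuration $p\in\Conf_n(\R^d)$ has directions
$x_{ij}=(p_j-p_i)/|p_j-p_i|$. Using the stereographic projection
$\tau\colon S^{d-1}\to\PP^1$, $\tau(v,h)=v/(1+h)$, Atiyah forms the lines
\[
\ell_i(p)=\prod_{j\ne i}[\tau(x_{ij})]\subset P_n .
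\]
If $u_{ij}$ spans $[\tau(x_{ij})]$, the normalized determinant of \cite{AS},
computed in the monomial bases, is
\[
\Delta(p)=\frac{\det\bigl(\prod_{j\ne1}u_{1j},\dots,\prod_{j\ne n}u_{nj}\bigr)}
{\prod_{i<j}\det(u_{ij},u_{ji})}.
\]
The denominator is nonzero because $x_{ji}=-x_{ij}$, and rescaling a $u_{ij}$
does not change the quotient. So $\Delta$ is a continuous function of the
directions.

\begin{strong}
Every configuration $p$ in $\R^d$ satisfies $|\Delta(p)|\ge1$.
\end{strong}

The weak conjecture asks only that $\Delta\ne0$, that is, that
$A_n=(\ell_1,\dots,\ell_n)$ take values in $\Fl_n$. Both are known for $n\le4$
\cite{EN,BJ} and are, to our knowledge, open in general; see \cite[\S1.2]{Liu}
for a recent account. Other equivariant maps to $\Fl_n$ were obtained
unconditionally in \cite{Atiyah,AB}.

Guerra and Salvatore \cite{GS} related the maps $A_n$ to the
Fulton--MacPherson operad $\FM_d$. Put
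\[
D_k=E\Sigma_k\times_{\Sigma_k}(\PP^\infty)^k,\qquad
F_k=E\Sigma_k\times_{\Sigma_k}\Fl_k\subset D_k .
\]
Then $D=\bigsqcup_{k\ge0}D_k$ is the free $E_\infty$-algebra on $\PP^\infty_+$.
Since $\Sigma_k$ acts freely on $\Fl_k$, the subspace $F=\bigsqcup_kF_k$
projects to $\bigsqcup_k\uFl_k$ by a homotopy equivalence. In \cite{GS} a point
$p\in\FM_d(n)$ acts on $D_{k_1}\times\dots\times D_{k_n}$ by joining the inputs
and multiplying each label of the $i$-th one by
\begin{equation}\label{eq:GS}
\prod_{j\ne i}[\tau(x_{ij}(p))]^{k_j}.
\end{equation}
We call this the \emph{Atiyah structure}. The main result of \cite{GS} is that,
under the strong conjecture, it lifts to $\bigsqcup_k\uFl_k$, and that it has
no $E_{d+1}$ extension. Our aim is to prove this result in the following
stronger form, where the conjecture appears only in the clause about the maps
$A_n$ themselves.

\begin{theorem*}
Let $(\K,d)$ be $(\mathbb{C},3)$ or $(\R,2)$.
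\begin{enumerate}
\item[(a)] Formula \eqref{eq:GS} defines an action of $\FM_d$ on $D$.
\item[(b)] This $E_d$-structure lifts to $F\simeq\bigsqcup_k\uFl_k$. Precisely,
$D$ is equivalent to an $E_d$-algebra $\wD$ with a subalgebra $\wF$, and the
equivalence is given on spaces by a deformation retraction of $(\wD,\wF)$ onto
$(D,F)$.
\item[(c)] If the strong conjecture holds in $\R^d$, then $F$ is itself a
subalgebra of $D$, and the maps $A_n$ extend to an action of $\FM_d$ on
$\bigsqcup_k\uFl_k$.
\item[(d)] None of these structures extends to an $E_{d+1}$-structure, even up
to equivalence. In particular the Atiyah structure is exotic: it is not
equivalent to the restriction of the free $E_\infty$-structure.
\end{enumerate}
\end{theorem*}

The idea for (b) is the following. If $c_1,\dots,c_n$ are polynomials of
degrees $k_1,\dots,k_n$, the subspaces $c_{i+1}\cdots c_nP_{k_i}$ are
independent, as in Newton interpolation. They stay independent if the $i$-th is
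multiplied by a polynomial prime to $c_i$. The polynomials \eqref{eq:GS} do not
have this shape, because the root contributed by a point depends on the
observer. We deform the roots so that a point contributes its shadow in $\K$ to
every observer below it, while each observer above it receives a root away from
the observer's own shadow. The shadows are recorded as little disks in $\K$.
They range over a convex set, so they do not change the homotopy type of the
operad. Thus one divisibility argument replaces the conjectural determinant
estimate.

Ordering the points and moving the roots to obtain a triangular system is the
idea behind Atiyah's elementary solution of the Berry--Robbins problem
\cite{Atiyah}, where the order is by distance from an origin. What we add is a
version that allows multiplicities and commutes with operad composition. From
\cite{GS} we take formula \eqref{eq:GS} and the device of deforming an action by
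deforming a map on the sphere of directions \cite[Proposition~3.1]{GS}. Our
proofs of (a), (c) and (d) are shortened forms of the arguments for
Proposition~2.4, Theorem~2.5 and Proposition~5.2 of that paper. No result of
\cite{GS} is assumed. We do not prove any version of the Atiyah--Sutcliffe
conjecture, and we do not claim that the lifts in (b) and (c) are equivalent.

Section~2 constructs a family of actions containing the Atiyah structure.
Section~3 lifts them to flag manifolds, and Section~4 proves non-extendibility.

\section{The $E_3$- and $E_2$-actions on extended powers}

We need only the following standard facts about $\FM_d$; see
\cite[Section~5]{LV} and \cite{Salvatore,Sinha}. It is weakly equivalent to the
little $d$-disks operad. The space $\FM_d(n)$ is compact and metrizable, and is
a point for $n\le1$. Ordinary configurations, modulo translations and positive
dilations, are dense in it. The directions $x_{ij}$ extend continuously, and
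$x_{12}$ identifies $\FM_d(2)$ with $S^{d-1}$. By the definition of the
composition, the directions of $p(q_1,\dots,q_n)$ are
\begin{equation}\label{eq:dir}
x_{(i,a),(j,b)}=
\begin{cases}
x_{ij}(p)&\text{if }i\ne j,\\
x_{ab}(q_i)&\text{if }i=j.
\end{cases}
\end{equation}
The union $\FM_\infty=\bigcup_m\FM_m$ is an $E_\infty$-operad, and we take
$E\Sigma_k=\FM_\infty(k)$.

Spaces are compactly generated. An $E_d$-algebra is an algebra over an operad
weakly equivalent to $\FM_d$. An equivalence of $E_d$-algebras is a zigzag of
compatible weak equivalences of operads and of algebras.

Let $B\subset\K$ be the closed unit disk, and let $M$ be the monoid of maps
\[
\alpha(w)=z+rw,\qquad r>0,\quad |z|+r\le1 .
\]
We think of $\alpha$ as the little disk $\alpha(B)\subset B$. The set $M$ is
convex. It acts on $\PP^1$, fixing $\infty$, and on $\K[t]$ by
$\alpha g=g\circ\alpha^{-1}$. The latter action preserves products and degrees,
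and $\alpha[w]=[\alpha(w)]$. The spaces
\[
\mathcal{Q}(n)=\FM_d(n)\times M^n
\]
form an operad: compose in $\FM_d$, and give the input $(i,a)$ the product
$\alpha_i\alpha_{ia}$ of the outer and inner disks. Put
\[
\wD_k=\FM_\infty(k)\times_{\Sigma_k}(M\times\PP^\infty)^k,\qquad
\wD=\bigsqcup_k\wD_k .
\]
A point of $\wD_k$ carries $k$ \emph{particles} $(\beta,\ell)$, each consisting
of a disk and a label. Let $\wF_k$ be the subspace where the labels span $P_k$,
and $\wF=\bigsqcup_k\wF_k$. Taking all disks to be the identity embeds $\FM_d$
in $\mathcal{Q}$ and $(D,F)$ in $(\wD,\wF)$. By convexity of $M$, these are
deformation retracts.

\begin{definition}\label{def:action}
Fix a continuous map $\sigma\colon S^{d-1}\to\PP^1$. The value of
$(p;\alpha_1,\dots,\alpha_n)\in\mathcal{Q}(n)$ on $Y_1,\dots,Y_n\in\wD$ is
obtained by composing $p$ with their $\FM_\infty$-coordinates and replacing each
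particle $(\beta,\ell)$ of $Y_i$ by $(\alpha_i\beta,\,f_i\cdot\alpha_i\ell)$,
where
\begin{equation}\label{eq:f}
f_i=\prod_{j\ne i}\ \prod_{(\beta',\ell')\in Y_j}
\bigl[\alpha_j\beta'\bigl(\sigma(x_{ij}(p))\bigr)\bigr].
\end{equation}
\end{definition}

\begin{proposition}\label{prop:action}
These operations make $\wD$ a $\mathcal{Q}$-algebra, denoted $\wD_\sigma$.
\end{proposition}

\begin{proof}
Continuity, equivariance and the unit axiom are clear. For associativity, apply
operations $(q_i;(\alpha_{ia})_a)$ to inputs $Y_{ia}$, and then apply
$(p;(\alpha_i)_i)$. A particle of $Y_{ia}$ is moved by $\alpha_i\alpha_{ia}$,
and its label gains one factor from each particle $(\beta',\ell')$ of each other
input $Y_{jb}$. If $j\ne i$, this factor arises in the second step and has root
$\alpha_j\alpha_{jb}\beta'(\sigma(x_{ij}(p)))$. If $j=i$, it arises in the first
step and is then moved by $\alpha_i$, so it has root
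$\alpha_i\alpha_{ib}\beta'(\sigma(x_{ab}(q_i)))$. By \eqref{eq:dir}, the
composite operation produces the same factors.
\end{proof}

When $\sigma=\tau$ and all disks are the identity, \eqref{eq:f} becomes
\eqref{eq:GS}. This proves part (a) of the Theorem.

\begin{corollary}\label{cor:homotopy}
If $\sigma$ is homotopic to $\tau$, the inclusion $D\subset\wD$ underlies an
equivalence between the Atiyah structure and $\wD_\sigma$.
\end{corollary}

\begin{proof}
The inclusion $(\FM_d,D)\subset(\mathcal{Q},\wD_\tau)$ is an equivalence. Given
a homotopy $\sigma_s$ from $\tau$ to $\sigma$, let $\mathcal{Q}$ act pointwise
on paths $[0,1]\to\wD$, using $\sigma_s$ at time $s$. Evaluation at the two ends
gives algebra maps to $\wD_\tau$ and $\wD_\sigma$. They are homotopy
equivalences, and are homotopic as maps of spaces.
\end{proof}

\section{The lifts to unordered flag manifolds}

Take inputs $Y_i\in\wF_{k_i}$ in Definition~\ref{def:action}, put
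$k=\sum_ik_i$, and represent each line $f_i$ by a polynomial. The new labels
coming from $Y_i$ span $f_iP_{k_i}$, which lies in $P_k$ because
$\deg f_i\le k-k_i$. Hence the output lies in $\wF_k$ exactly when
\begin{equation}\label{eq:sum}
f_1P_{k_1}+\dots+f_nP_{k_n}=P_k .
\end{equation}
Counting dimensions, this holds if and only if the sum is direct.

To achieve \eqref{eq:sum} we choose a suitable $\sigma$ and restrict the disks.
Define a continuous map $\rho\colon S^{d-1}\to\PP^1$ by
\[
\rho(v,h)=
\begin{cases}
0&\text{if }h\ge0,\\[2pt]
\dfrac{-h}{|v|+h}\,v&\text{if }-|v|<h\le0,\\[8pt]
\infty&\text{if }h\le-|v|.
\end{cases}
\]
It agrees with $\tau$ at the poles. At any other point $x=(v,h)$, the value
$\rho(x)$ is $\infty$ or a nonnegative multiple of $v$, whereas $\tau(-x)$ is a
negative multiple of $v$. So $\tau^{-1}\rho$ sends no point to its antipode,
and therefore $\rho$ is homotopic to $\tau$.

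Write $x_{ij}=(v_{ij},h_{ij})\in\K\times\R$, and let $\langle\ ,\ \rangle$ be
the Euclidean inner product on $\K$.

\begin{definition}
Let $\mathcal{O}(n)\subset\mathcal{Q}(n)$ consist of the points
$(p;\alpha_1,\dots,\alpha_n)$ such that, whenever $|h_{ij}(p)|\le|v_{ij}(p)|$,
\begin{equation}\label{eq:sep}
\langle w'-w,\,v_{ij}(p)\rangle>0
\qquad\text{for all }w\in\alpha_i(B),\ w'\in\alpha_j(B).
\end{equation}
\end{definition}

Thus two disks may overlap only if the direction between the corresponding
points is steep.

\begin{lemma}\label{lem:operad}
$\mathcal{O}$ is a suboperad of $\mathcal{Q}$, and each projection
$\mathcal{O}(n)\to\FM_d(n)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Condition \eqref{eq:sep} survives passing to smaller disks, and also moving both
disks by the same element of $M$. By the two cases of \eqref{eq:dir},
$\mathcal{O}$ is closed under composition. It contains the unit and is stable
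under permutations.

In terms of centers $z_i$ and radii $r_i$, condition \eqref{eq:sep} reads
\[
\langle z_j-z_i,\,v_{ij}(p)\rangle>(r_i+r_j)\,|v_{ij}(p)| .
\]
This inequality is strict, is linear in the disks, and is imposed over a closed
set of points $p$. So $\mathcal{O}(n)$ is open in $\FM_d(n)\times M^n$, and its
fibers over $\FM_d(n)$ are convex.

The fiber over $p$ is also nonempty. An ordinary configuration $q$ close enough
to $p$ has $\langle v_{ij}(q),v_{ij}(p)\rangle>0$ whenever $v_{ij}(p)\ne0$.
Scale $q$ into the open unit ball, let $z_i$ be the projections of its points to
$\K$, and take the $r_i$ small.

By openness, disks that work for $p$ work near $p$. A partition of unity
combines these local sections into a global one, and straight lines in the
fibers retract $\mathcal{O}(n)$ onto it.
\end{proof}

\begin{lemma}\label{lem:triangular}
The action of $\mathcal{O}$ on $\wD_\rho$ preserves $\wF$.
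\end{lemma}

\begin{proof}
Fix $(p;\alpha_1,\dots,\alpha_n)\in\mathcal{O}(n)$ and $Y_i\in\wF_{k_i}$.
Renumber the inputs so that $h_{ij}(p)\ge0$ for $i<j$. This is possible for an
ordinary configuration, by sorting the heights. It is then possible for every
$p$, since the points admitting such a numbering form a closed set. Put
\[
c_j=\prod_{(\beta,\ell)\in Y_j}\bigl(t-\alpha_j\beta(0)\bigr).
\]
This polynomial has degree $k_j$, and all its roots lie in $\alpha_j(B)$.

Consider the contribution of $Y_j$ to $f_i$ in \eqref{eq:f}. If $j>i$, then
$\rho(x_{ij})=0$ and the contribution is $c_j$. If $j<i$, then $h_{ij}\le0$, and
we claim that the contribution has no root in $\alpha_i(B)$. For
$h_{ij}\le-|v_{ij}|$ it is a nonzero constant. Otherwise \eqref{eq:sep} applies,
and each root has the form $w'+sv_{ij}$ with $w'\in\alpha_j(B)$ and $s\ge0$.
Then $\langle w'+sv_{ij}-w,v_{ij}\rangle>0$ for every $w\in\alpha_i(B)$, which
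proves the claim. Consequently
\[
f_i=e_i\,c_{i+1}\cdots c_n\qquad\text{with $e_i$ prime to $c_i$.}
\]

Suppose that $\sum_if_ig_i=0$ with $g_i\in P_{k_i}$ not all zero, and let $m$ be
the largest index with $g_m\ne0$. Dividing by $c_{m+1}\cdots c_n$ gives
\[
e_mg_m=-\sum_{i<m}e_ig_i\,c_{i+1}\cdots c_m .
\]
So $c_m$ divides $e_mg_m$, and hence $g_m$. This is impossible, as
$\deg g_m<k_m=\deg c_m$. The sum in \eqref{eq:sum} is therefore direct.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
By Lemma~\ref{lem:operad}, the inclusion $\mathcal{O}\subset\mathcal{Q}$ is a
weak equivalence of operads over $\FM_d$. By Corollary~\ref{cor:homotopy}, the
$\mathcal{O}$-algebra $\wD_\rho$ is then equivalent to $D$ with the Atiyah
structure. By Lemma~\ref{lem:triangular}, $\wF$ is a subalgebra.
\end{proof}

The conjecture serves only to make the deformation from $\tau$ to $\rho$
unnecessary.

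\begin{proof}[Proof of part \textup{(c)}]
Let $p\in\FM_d(n)$, and let $f_i$ be given by \eqref{eq:GS}. Choose any
$q_i\in\FM_d(k_i)$. By \eqref{eq:dir}, Atiyah's lines for $p(q_1,\dots,q_n)$ are
the lines $f_i\,\ell_a(q_i)\subset f_iP_{k_i}$. They span $P_k$, because the
bound $|\Delta|\ge1$ extends to $\FM_d(k)$ by continuity. This gives
\eqref{eq:sum}, so $F$ is a subalgebra of $D$.

The output labels do not depend on the $\FM_\infty$-coordinates of the inputs,
so the action descends to $\bigsqcup_k\uFl_k$. There $p$ sends $n$ copies of the
unique point of $\uFl_1$ to the class of $A_n(p)$.
\end{proof}

\section{Non-extendibility of the $E_3$- and $E_2$-structures}

The obstruction lies in arity two. For an algebra $X$ over an $E_d$-operad
$\mathcal{P}$ and a point $y\in X$, consider
\[
s_y\colon\mathcal{P}(2)\to X,\qquad s_y(p)=p(y,y).
\]
Whether $s_y$ is trivial on $\pi_{d-1}$ depends only on the path component of
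$y$, and is invariant under equivalences. If the structure extends to $E_{d+1}$,
then $s_y$ factors through a space weakly equivalent to $S^d$, so it is trivial
on $\pi_{d-1}$.

\begin{proof}[Proof of part \textup{(d)}]
Let $y$ be the unique point of $F_1$. For the Atiyah structure,
$s_y\colon S^{d-1}\to D_2$ lifts to the double cover
$\FM_\infty(2)\times(\PP^\infty)^2$ as
\[
x\longmapsto\bigl(x,[\tau(x)],[\tau(-x)]\bigr).
\]
The middle coordinate is the inclusion of a projective line in $\PP^\infty$. It
generates $\pi_{d-1}(\PP^\infty)$, which is $\mathbb{Z}$ in the complex case and
$\mathbb{Z}/2$ in the real case. A covering map is injective on $\pi_{d-1}$, so
$s_y$ is nontrivial on $\pi_{d-1}$.

The same then holds for the equivalent algebra $\wD_\rho$. It also holds for
every subalgebra of $D$ or $\wD_\rho$ containing $y$, since $s_y$ factors
through that subalgebra. This covers $\wF$ and, under the strong conjecture,
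$F\simeq\bigsqcup_k\uFl_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~Atiyah, \emph{The geometry of classical particles}, Surveys in Differential
Geometry VII, International Press, 2000, 1--15.

\bibitem{AB}
M.~Atiyah and R.~Bielawski, \emph{Nahm's equations, configuration spaces and
flag manifolds}, Bull. Braz. Math. Soc. (N.S.) \textbf{33} (2002), 157--176.

\bibitem{AS}
M.~Atiyah and P.~Sutcliffe, \emph{The geometry of point particles}, Proc. R.
Soc. Lond. A \textbf{458} (2002), 1089--1115.

\bibitem{BR}
M.~V. Berry and J.~M. Robbins, \emph{Indistinguishability for quantum particles:
spin, statistics and the geometric phase}, Proc. R. Soc. Lond. A \textbf{453}
(1997), 1771--1790.

\bibitem{BJ}
M.~N. Bou Khuzam and M.~J. Johnson, \emph{On the conjectures regarding the
4-point Atiyah determinant}, SIGMA \textbf{10} (2014), 070.

\bibitem{EN}
M.~Eastwood and P.~Norbury, \emph{A proof of Atiyah's conjecture on
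configurations of four points in Euclidean three-space}, Geom. Topol.
\textbf{5} (2001), 885--893.

\bibitem{GS}
L.~Guerra and P.~Salvatore, \emph{The Atiyah--Sutcliffe conjecture and
$E_n$-algebras}, arXiv:2410.24124 (2024).

\bibitem{LV}
P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad},
Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1079.

\bibitem{Liu}
Z.~Liu, \emph{Atiyah's Minkowski space conjecture fails for every $n\ge3$},
arXiv:2608.16693 (2026).

\bibitem{Salvatore}
P.~Salvatore, \emph{Configuration spaces with summable labels}, Cohomological
Methods in Homotopy Theory, Progr. Math. 196, Birkh\"auser, 2001, 375--395.

\bibitem{Sinha}
D.~P. Sinha, \emph{Manifold-theoretic compactifications of configuration
spaces}, Selecta Math. (N.S.) \textbf{10} (2004), 391--428.

\end{thebibliography}

\end{document}
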